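\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\C{\mathcal{C}}
\def\HH{\mathbf{H}}
\DeclareMathOperator\dist{dist}

\title{Almost-minimal soap films inside a prescribed deformation class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feuvrier's theorem produces an almost-minimal set as the limit of a minimizing sequence, but this set may have left the class of competitors. We construct almost-minimal sets that belong to the class. For the sliding Plateau problem in any dimension $d\geq3$ and any codimension, an initial set that meets the boundary in a null set can be continuously deformed onto an almost-minimal set whose measure is arbitrarily close to the infimum. The same holds in simply connected closed manifolds. For a generic weight, the error in the minimality inequality can be made to decay at any prescribed rate. An example with a smooth boundary shows that the infimum itself need not be attained.
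\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\Gamma$ be a compact smooth submanifold of $\R^n$, and let $K$ be a compact set of finite $d$-dimensional Hausdorff measure. Our competitors are the images of $K$ by the continuous deformations $\phi$ during which $K\cap\Gamma$ slides along $\Gamma$. Given a continuous weight $h$, we study
\[
m_h(K)=\inf_\phi J_h(\phi(K)),\qquad J_h(F)=\int_Fh\,d\H^d .
\]
This is David's sliding Plateau problem \cite{Da}, except that we do not ask $\phi$ to be Lipschitz. The infimum is the same in both versions, by lemma~\ref{flatten}. Taking $K\subset\Gamma$ gives the problem in a closed manifold, such as a flat torus.

Feuvrier \cite[Theorem~4]{Fe} proved that every class stable under the deformations of an open set has a minimizing sequence converging to an almost-minimal set. Such ``minimal candidates'' were later obtained by weak convergence of measures \cite{DGM,DDG}, for elliptic integrands \cite{FK}, and up to a sliding boundary \cite{La}. None of these results says that the candidate is a deformation of $K$. To our knowledge this has been obtained only for $d\leq2$, where regularity theory provides retractions onto the candidate. It is done in the torus in \cite[Corollary~2]{Fe}, for sets containing a boundary surface in \cite{Fa}, and for curves satisfying an access condition in \cite{DL}.

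We prove that a minimizing sequence can be made of almost-minimal sets. The precise statements are theorem~\ref{main} and corollary~\ref{everyweight}.

\begin{quotation}\itshape
Let $3\leq d<n$. Suppose that each component of $\Gamma$ is simply connected or meets $K$ in a null set. For every $\epsilon>0$, some deformation $F=\phi(K)$ is almost-minimal up to the boundary and satisfies $J_h(F)\leq m_h(K)+\epsilon$. If $h$ is generic and $\omega$ is any positive nondecreasing function, one can require that no deformation of amplitude $r$ lower $J_h(F)$ by more than $\omega(r)$.
\end{quotation}

The hypothesis always holds for a boundary of dimension $d-1$, and nothing is assumed about the topology of $K$. For comparison, the competitors built in \cite{Fe} are only quasiminimal, with a large constant. In the remaining cases, which include $d=2$ and the torus, we obtain a set $F$ with the same minimality properties as the limit of a single continuous motion of $K$.

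One would like to take $\epsilon=0$. Theorem~\ref{example} shows that this is impossible in general when $3\leq d\leq n-2$, even for $h=1$. We do not know whether it is possible for generic weights, for boundaries of dimension $d-1$, or in closed manifolds. We do not claim that our deformation $\phi$ is Lipschitz.

The proof never retracts onto a candidate. We restrict the problem to one homotopy class of maps into a thin neighborhood of the candidate, enlarged by a null set. This raises the infimum as little as we wish. For a generic weight, the new candidate stays away from the edge of the neighborhood, so the restriction exerts no force on it and the operation can be repeated. The scheme is in the spirit of Ekeland's principle \cite{Ek}, and the generic uniqueness that it uses is the argument of Ma\~n\'e \cite{Ma}.

In the limit we get an almost-minimal set with compatible homotopy classes in all its neighborhoods. We then turn these classes into one continuous map. The idea that for $d\geq3$ a null set reduces homotopy to homology is due to White \cite{W1,W2}, who used it for area counted with multiplicity. Related Hurewicz theorems for compacta can be found in \cite{Me}.

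Section~1 fixes the notation and recalls the two results that we borrow. Section~2 contains the geometric and topological constructions. Section~3 proves the main theorem and ends with the example.

\section{Preliminaries}

\subsection{Deformations and weights}

Throughout, $1\leq d<n$. The set $\Gamma$ is a disjoint union of compact connected smooth submanifolds $\Gamma_1,\dots,\Gamma_q$ of $\R^n$, without boundary and of any dimensions. A \emph{weight} is a continuous function $h$ on $\R^n$ with $0<\inf h\leq\sup h<\infty$. ``Null'' means $\H^d$-null. We write $A_R$ for the rectifiable part of a set $A$ of finite measure, and $\mathring X$ for the interior of $X$ in $\R^n$.

\begin{definition}[Deformations]
A deformation of a set $A$ is the last map $\psi=\psi_1$ of a homotopy $\psi_t\colon A\to\R^n$ such that $\psi_0$ is the inclusion and $\psi_t(A\cap\Gamma)\subset\Gamma$ for all $t$. We say that it
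\begin{itemize}
\item has amplitude at most $r$ if $|\psi_t(x)-x|\leq r$ for all $t$ and $x$;
\item takes place in a ball $U$ if each $\psi_t$ fixes $A\setminus U$ and sends $A\cap U$ into $U$;
\item stays in $X$ if $\psi_t(A)\subset X$ for all $t$.
\end{itemize}
A self-deformation of $X$ is a deformation of $X$ that stays in $X$.
\end{definition}

\subsection{Dyadic complexes}

Let $Q$ be a closed ball of integer radius, centered at the origin, with $\Gamma\subset\mathring Q$. For each such ball we fix a smooth triangulation having $\Gamma$ as a subcomplex. If it has $\nu$ vertices, the map $t\mapsto t/\max_it_i$ in barycentric coordinates identifies $Q$ and $\Gamma$ with unions of faces of $[0,1]^\nu$. This identification is biLipschitz, and we use it freely. Measures are still computed in $\R^n$. We put $\Gamma_0=Q$.

The \emph{cubes of level $l$} are the closed dyadic cubes of side $2^{-l}$, of all dimensions, contained in $Q$. A \emph{subcomplex} is a union of cubes of some level. We denote by $S_l$ the $(d-1)$-skeleton of level $l$. For a compact set $A$, the union $N_l(A)$ of the cubes of level $l$ that meet $A$ is a neighborhood of $A$ in $Q$.

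Put $R(v,s)=v+[-s,s]^\nu$. If $s<1/2$, each nonempty set $\Gamma_i\cap R(v,s)$, $i\geq0$, is star-shaped. Indeed, take a point of $R(v,s)\cap[0,1]^\nu$ with as many coordinates as possible in $\{0,1\}$. It belongs to every face of $[0,1]^\nu$ that meets $R(v,s)$.

The next statement is \cite[Lemmas~5--8]{Fe}, used as in the proof of \cite[Theorem~3]{Fe}; see also \cite[Proposition~3.1]{DS}.

\begin{lemma}[Federer--Fleming projection]\label{FF}
Let $A\subset Q$ be compact with finite measure, and let $D$ be a subcomplex of level $l$. There is a Lipschitz map $\psi\colon Q\to Q$ such that:
\begin{itemize}
\item $\psi$ fixes $D$ and sends each cube of level $l$ into itself;
\item $\psi$ sends a neighborhood of $A$ into the union of $D$, $S_l$ and the $d$-cubes contained in $\psi(A)$;
\item $\H^d(\psi(A\cap c))\leq C\H^d(A\cap c)$ whenever $c$ is the relative interior of a cube.
\end{itemize}
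The constant $C$ does not depend on $A$, $D$ or $l$. When $D=\emptyset$, one may replace $A$ by $A_R$ in the last right-hand side.
\end{lemma}

Since cubes are convex, $\psi$ is a self-deformation of every subcomplex of level $l$.

\subsection{Classes and limit measures}

\begin{definition}[Classes]
Let $P$ be a finite cubical complex of dimension at most $d$, with a subcomplex $L$. Let $X$ be $\R^n$ or a subcomplex of some $Q$. A class over $X$ is the set $\C$ of Lipschitz maps in one homotopy class of maps $(P,L)\to(X,X\cap\Gamma)$. We put
\[
m(\C)=\inf_{f\in\C}J_h(f(P)).
\]
When $X$ is compact, a limit measure of $\C$ is a weak limit of measures $\H^d|_{f_k(P)}$ along a minimizing sequence. The weight $h$ is generic if every class over a subcomplex has only one limit measure.
\end{definition}

For $0\leq k\leq\infty$, let $C^k_0$ be the closure of the test functions for uniform convergence of the derivatives up to order $k$.

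\begin{lemma}[Generic weights]\label{generic}
For every weight $h$, the set of $g$ such that $(1+g)h$ is generic is residual in $\{g\in C^k_0:\|g\|_\infty<1/2\}$.
\end{lemma}

\begin{proof}
Fix a class $\C$ over a subcomplex, a test function $\zeta$ and an integer $p\geq1$. Let $\Sigma$ be the set of $g$ for which the integrals $\int\zeta h\,d\mu$ of two limit measures differ by at least $1/p$.

When $g_i\to g$, limit measures for $g_i$ subconverge to limit measures for $g$, so $\Sigma$ is closed. On a line $g+t\zeta$, the quantity $m(\C)$ is a concave function of $t$, and each integral $\int\zeta h\,d\mu$ is a supergradient. So $\Sigma$ meets the line in a countable set, and $\Sigma$ is nowhere dense. There are countably many classes up to isomorphism, and countably many $\zeta$ suffice to separate measures.
\end{proof}

We use the existence of minimal candidates in the following form \cite[Theorem~3.3 and Corollary~4.1]{La}. Compactness comes from the uniform lower density bound for quasiminimal sets; see also \cite[Section~2]{DL}.

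\begin{theorem}[Labourie]\label{labourie}
Let $F_k$ be compact sets of bounded measure such that $\H^d|_{F_k}$ converges locally weakly to $\mu$. Suppose that there is $s>0$ with the following property: for each ball $U$ of radius at most $s$, the largest amount by which a Lipschitz deformation of $\R^n$ in $U$ can lower $J_h(F_k)$ tends to $0$. Then the support $E$ of $\mu$ is compact and rectifiable, and $\mu=\H^d|_E$.
\end{theorem}

\section{Projections and realization of cycles}

\subsection{Flattening and hair-cutting}

The first lemma says that a whole neighborhood of a set costs hardly more than the set. Its proof uses the magnetic projections of \cite{Fe}.

\begin{lemma}[Flattening of a neighborhood]\label{flatten}
Let $X$ be a subcomplex, $A$ a compact set, $\psi$ a deformation of $A$ that stays in $\mathring X$, and $\eta>0$. There are a neighborhood $V$ of $A$ and a Lipschitz self-deformation $\Psi$ of $X$ such that $\Psi(V)$ lies within distance $\eta$ of $\psi(A)$ and
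\[
J_h(\Psi(V))\leq J_h(\psi(A))+\eta .
\]
\end{lemma}

\begin{proof}
Extend the homotopy $\psi_t$ to a neighborhood of $A$, keeping $\psi_0$ the inclusion. Do this first on $\Gamma$ with values in $\Gamma$, which is a neighborhood retract. Replacing $t$ by $t\chi(x)$ for a cutoff function $\chi$ gives a self-deformation of $X$. We approximate it by Lipschitz maps of the polyhedral pair $(X,X\cap\Gamma)$. These send a neighborhood of $A$ into any given neighborhood of $\psi(A)$. So we may assume that $\psi$ is the identity and that $\H^d(A)<\infty$.

Fix a small $\delta>0$. At almost every $z\in A_R$, the set $A_R$ has density one and an approximate tangent plane $T$, and $T$ is tangent to $\Gamma$ if $z\in\Gamma$. Take smooth coordinates centered at $z$, isometric to first order at $z$, in which $\Gamma$ is locally empty or a linear subspace containing $T$. Write $x=x'+x''$ with $x'\in T$ and $x''\perp T$. Let $\Delta=\{|x'|<r,\ |x''|<\delta r\}$, and consider the map
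\[
x\longmapsto x-\Big(1-\frac{\dist(x,\Delta)}{\delta r}\Big)_+x''.
\]
For small $r$ it is a $4$-Lipschitz deformation in the ball $U$ of center $z$ and radius $(1+3\delta)r$, and it sends $\Delta$ to $T\cap\Delta$. Moreover
\[
J_h(T\cap\Delta)\leq(1+\delta)J_h(A_R\cap U),\qquad
\H^d(A_R\cap U\setminus\Delta)\leq C\delta\,\H^d(A_R\cap U).
\]
By Vitali's theorem, finitely many disjoint such balls, small and contained in $\mathring X$, cover $A_R$ up to measure $\delta$. Let $\Psi_2$ be the product of their maps. Let $Z$ be the complement in $Q$ of the cylinders $\Delta$. Then $\H^d(A_R\cap Z)\leq C\delta$, where $C$ may depend on $A$.

Lemma~\ref{FF} with $D=\emptyset$ gives a map $\Psi_1$ sending a neighborhood $V$ of $A$ into $S_l\cup\Psi_1(A)$. Since $Z$ is compact, $\H^d(\Psi_1(A)\cap Z)\leq C\delta$ for large $l$. Hence
\[
J_h(\Psi_2\Psi_1(V))\leq(1+\delta)J_h(A)+C\delta .
\]
Both maps move points as little as we wish.
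\end{proof}

The second lemma is the usual iteration behind lower density bounds \cite{DS,DDG}. We need it up to the boundary of $X$.

\begin{lemma}[Hair-cutting]\label{hair}
Let $\mu$ be a limit measure of a class $\C$ over a subcomplex of level $l$. Let $\varrho$ be the distance to a nonempty compact subset of $Q$, for the supremum norm of $\R^\nu$, and put $u(t)=\mu(\{\varrho\geq t\})$. If $u(t)<c2^{-ld}$, then
\[
u\big(t+Cu(t)^{1/d}\big)=0 .
\]
The constants $c,C>0$ depend only on $Q$, its grid and $h$.
\end{lemma}

\begin{proof}
Let $F_k=f_k(P)$ be a minimizing sequence that gives $\mu$. Let $s\leq2^{-l}$ be a power of $2$ with $u(t)<cs^d$. Apply lemma~\ref{FF} to $F_k$, taking for $D$ the union of the cubes of side $s$ that meet $\{\varrho\leq t\}$.

If $c$ is small and $k$ is large, the image covers no $d$-cube outside $D$, so it is null outside $D$. The points sent into $D$ from outside satisfy $t\leq\varrho\leq t+2s$. Since the image is a competitor,
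\[
\H^d(F_k\cap\{\varrho>t+2s\})\leq C\H^d(F_k\cap\{t\leq\varrho\leq t+2s\})+o(1).
\]
In the limit, $u(t+3s)\leq\theta u(t)$ for a constant $\theta<1$. We iterate as long as $u>0$, each time with the smallest admissible $s$. The steps are bounded by a geometric sequence of sum $Cu(t)^{1/d}$.
\end{proof}

\subsection{From cycles to continuous maps}

In this subsection $d\geq3$. Fix a map $f\colon(P,L)\to(Q,\Gamma)$ and put $L_i=L\cap f^{-1}(\Gamma_i)$ for $i\geq1$. A cell of $P$ has \emph{type} $i$ if it lies in $L_i$, and type $0$ if it does not lie in $L$. The letters $\alpha$ and $\beta$ denote oriented cells of $P$ of dimensions $d$ and $d-1$, and $[\alpha:\beta]$ is their incidence number. We assume that
\begin{equation}\label{sc}
\text{$\Gamma_i$ is simply connected whenever $P$ has a $d$-cell of type $i$.}
\end{equation}

A \emph{marked complex} is a CW complex $Y=Y^0$ with disjoint subcomplexes $Y^1,\dots,Y^q$. Maps and homotopies are required to respect them. The complex $P$ is marked by the $L_i$, and a subcomplex $X$ of $Q$ by the $X\cap\Gamma_i$.

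A cell of $P$ of type $i$ is \emph{allowed} on a cell $\sigma$ of $Y$ if $\sigma\subset Y^i$. Let $G_\sigma$ be the abelian group generated by the $\alpha$ allowed on $\sigma$, with one relation $\sum_\alpha[\alpha:\beta]\alpha=0$ for each $\beta$ allowed on $\sigma$. What is allowed on a cell is allowed on its boundary. So the sums $\sum\sigma\otimes g_\sigma$ with $g_\sigma\in G_\sigma$ form a chain complex. We denote its $d$-th homology group by $\HH(Y)$. Cellular approximation shows, as for constant coefficients, that $\HH$ is a homotopy functor. The cycle $\sum\alpha\otimes\alpha$ defines a class $[P]\in\HH(P)$.

\begin{lemma}[Lifting]\label{lift}
Let $\pi\colon Y\to Q$ be a map of marked complexes such that $Y^i\to\Gamma_i$ is $(d-1)$-connected for each $i\geq0$. If $f_*[P]\in\pi_*\HH(Y)$, then $f$ is homotopic to $\pi g$ for some $g\colon P\to Y$.
\end{lemma}

\begin{proof}
Up to homotopy equivalence, $\pi$ is the inclusion of $Y$ in a marked complex $\tilde Y$ obtained by attaching cells of dimension at least $d$. Make $f$ cellular, and write the hypothesis with integer chains. We get, for each $\beta$ of type $i$, an integer $d$-chain $c_\beta$ of $\tilde Y^i$, such that for each $\alpha$ of type $i$
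\[
f_\#\alpha+\sum_\beta[\alpha:\beta]c_\beta=0\quad\text{in }H_d(\tilde Y^i,Y^i).
\]
Deform $f$ on the $(d-1)$-skeleton by sweeping a finger of each $\beta$ across the cells of $c_\beta$, and extend the homotopy to $P$. Then each $\alpha$ represents $0$ in $H_d(\tilde Y^i,Y^i)$. By \eqref{sc} and the relative Hurewicz theorem, it can be pushed into $Y^i$ with its boundary fixed.
\end{proof}

\begin{theorem}[Realization]\label{realization}
Let $B$ be a compact subset of the union of those $\Gamma_i$, $i\geq0$, for which $P$ has a $d$-cell of type $i$. Suppose that there are classes $\gamma_l\in\HH(N_l(B))$ such that the inclusions send $\gamma_{l+1}$ to $\gamma_l$, and $\gamma_l$ to $f_*[P]\in\HH(Q)$.

Then $f$ is homotopic to a continuous map $\phi\colon(P,L)\to(Q,\Gamma)$ with $\phi(P)\subset B\cup\bigcup_lS_l$, and such that the image of the $d$-cells of $P$ contains $B$.
\end{theorem}

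We build complexes $Y_l\supset S_l$ whose other cells lie near $B$, and maps $Y_l\to Y_{l+1}$ that fix $S_l$ and move points by $O(2^{-l})$.

\begin{proof}
Let $l\geq3$ and $N_l=N_l(B)$. Let $T_l$ be a cycle of level $l$ representing $\gamma_l$. We identify chains with their subdivisions. Then $T_{l+1}-T_l=\partial W_l$ for a chain $W_l$ of level $l+1$ in $N_l$.

\smallskip\noindent\emph{Step 1: symbols and relations.}
A \emph{symbol} of level $l$ is a pair $a=(\alpha,v)$, where $v$ is a vertex of $N_l$ on which $\alpha$ is allowed. We consider the following indexed family of \emph{relations} $\rho=\sum_a\rho_aa$:
\begin{itemize}
\item $(\alpha,w)-(\alpha,v)$, for each edge $vw$ of $N_l$ with lower end $v$ and each $\alpha$ allowed on $vw$;
\item $\sum_\alpha[\alpha:\beta](\alpha,v)$, for each vertex $v$ of $N_l$ and each $\beta$ allowed on $v$.
\end{itemize}
Each symbol or relation is \emph{based} at $v$, and has the type of the cell $\alpha$ or $\beta$ that indexes it. Rounding coordinates down to $2^{-l}\Z$ defines a map $p$. It sends symbols of level $l+1$ to symbols of level $l$, and relations to relations or to $0$.

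Consider a chain of level $l$ or $l+1$ in $N_l$. We lift the coefficient of each cube $\sigma$ to an integer combination of allowed cells $\alpha$, by a rule fixed once and for all that lifts $0$ to $0$. We then base these cells at $v_\sigma$, the lowest vertex of the smallest cube of level $l$ containing $\sigma$. Call this operation $\Lambda_l$. It commutes with subdivision, and $p\Lambda_{l+1}T_{l+1}=\Lambda_lT_{l+1}$. Write
\[
\Lambda_lT_l=\sum_at_a\otimes a .
\]
If $a$ has base $v$ and type $i$, then $t_a$ is an integer $d$-chain in $\Gamma_i\cap R(v,2^{-l})$.

\smallskip\noindent\emph{Step 2: the complexes.}
For each relation $\rho$, attach a $(d-1)$-sphere $s_\rho$ to $S_l$ at the base of $\rho$. Let $\Sigma_l^0$ be the resulting complex. For $i\geq1$, let $\Sigma_l^i$ be the union of $S_l\cap\Gamma_i$ and the spheres of type $i$. Let $\Sigma_l^i(v,s)$ be the part of $\Sigma_l^i$ that lies in $R(v,s)$ or is based there. It is $(d-2)$-connected when $v$ is a vertex of $\Gamma_i$ and $s<1/2$ is a multiple of $2^{-l}$.

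For each symbol $a$, of base $v$ and type $i$, the Hurewicz theorem lets us attach a $d$-cell $e_a$ to $\Sigma_l^i(v,2^{-l})$ with
\begin{equation}\label{attach}
\partial e_a=\partial t_a+\sum_\rho\rho_as_\rho .
\end{equation}
This defines $Y_l$. For $i\geq1$, we let $Y_l^i$ be the union of $\Sigma_l^i$ and the cells of type $i$.

Let $\pi_l\colon Y_l\to Q$ be a cellular map that fixes $S_l$, collapses each sphere to its base, and sends $e_a$ into the contractible set $\Gamma_i\cap R(v,2^{-l})$. It satisfies the connectivity hypothesis of lemma~\ref{lift}. By \eqref{attach}, $\sum e_{(\alpha,v)}\otimes\alpha$ is a cycle of $Y_l$. Its image is homologous to $T_l$, because each cycle $\pi_{l\#}e_a-t_a$ bounds in $\Gamma_i\cap R(v,2^{-l})$. So $f$ factors up to homotopy through $\pi_l$.

\smallskip\noindent\emph{Step 3: the maps $u_l\colon Y_l\to Y_{l+1}$.}
Consider the coefficient of a $d$-cube $\sigma$ of level $l+1$ in
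\[
\Lambda_lT_{l+1}-\Lambda_lT_l-\partial\Lambda_lW_l .
\]
It is a combination of symbols $(\alpha,v_\tau)$, where $\sigma\subset\tau\subset N_l$ and $\alpha$ is allowed on $\tau$. Using relations of the first kind, we move each of them to $v_\sigma$ along edges of the smallest cube of level $l$ containing $\tau$. The result vanishes in $G_\sigma$, so it is a combination of relations of the second kind, allowed on $\sigma$. Therefore
\begin{equation}\label{defect}
\Lambda_lT_{l+1}-\Lambda_lT_l-\partial\Lambda_lW_l=\sum_\rho c_\rho\otimes\rho .
\end{equation}
If $\rho$ has base $v$ and type $i$, then $c_\rho$ is an integer $d$-chain of level $l+1$ in $\Gamma_i\cap R(v,2^{-l})$.

Let $u_l$ be the inclusion on $S_l$. On $s_\rho$, let it be a based map into $\Sigma_{l+1}^i(v,2^{-l})$ that represents $\partial c_\rho+\sum_{p\rho'=\rho}s_{\rho'}$. Here primes refer to level $l+1$. By \eqref{attach} and \eqref{defect},
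\[
\sum_au_{l\#}\partial e_a\otimes a
=\partial\Lambda_lT_{l+1}+\sum_{\rho'}s_{\rho'}\otimes p\rho'
=\sum_{a'}\partial e_{a'}\otimes pa' .
\]
Thus $u_{l\#}\partial e_a=\sum_{pa'=a}\partial e_{a'}$. By the Hurewicz theorem, $u_l$ extends over $e_a$ with values in the $(d-2)$-connected complex
\[
\Sigma^i_{l+1}(v,2^{1-l})\cup\bigcup_{pa'=a}e_{a'},
\]
where $v$ and $i$ are the base and type of $a$. By inserting a Peano curve, we can make $u_l(e_a)$ contain all these $e_{a'}$. The map $u_l$ respects the markings, and
\begin{equation}\label{close}
\|\pi_{l+1}u_l-\pi_l\|_\infty\leq3\cdot2^{-l}.
\end{equation}

\smallskip\noindent\emph{Step 4: the limit.}
Choose $k$ so large that any two maps $(P,L)\to(Q,\Gamma)$ at distance at most $6\cdot2^{-k}$ are homotopic. Take $g_k\colon P\to Y_k$ with $\pi_kg_k$ homotopic to $f$. After inserting Peano curves, we may assume that $g_k(\alpha)$ contains every cell $e_{(\alpha,v)}$. Put $g_{l+1}=u_lg_l$. By \eqref{close}, $\pi_lg_l$ converges uniformly to a map $\phi$ homotopic to $f$.

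If $g_l(x)\in S_l$ for some $l$, then $\phi(x)=g_l(x)\in S_l$. Otherwise $\pi_lg_l(x)$ is within $2^{1-l}$ of $B$ for all $l$, and $\phi(x)\in B$. Finally, if $\alpha$ has type $i$, then $g_l(\alpha)$ contains all the cells $e_{(\alpha,v)}$ of level $l$. Hence $\phi(\alpha)\supset B\cap\Gamma_i$.
\end{proof}

\section{Existence of almost-minimal competitors}

\subsection{Confined classes}

In this subsection $h$ is generic. For a class $\C$ over a subcomplex $X$, let $E(\C)$ be the support of its limit measure. We say that $\C$ is \emph{confined} if $E(\C)\subset\mathring X$.

In that case every small closed ball either lies in $\mathring X$ or misses $E(\C)$. So theorem~\ref{labourie} applies to minimizing sequences, and
\begin{equation}\label{candidate}
J_h(E(\C))=m(\C).
\end{equation}

\begin{lemma}[Initial class]\label{initial}
Let $K$ be compact with finite measure, and let $\epsilon>0$. There are a pair $(P,L)$, a map $\kappa\colon(K,K\cap\Gamma)\to(P,L)$ and a confined class $\C_0$ over some ball $Q$ such that:
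\begin{itemize}
\item $f\kappa$ is a deformation of $K$ for all $f\in\C_0$;
\item $\kappa(K)$ contains the $d$-cells of $P$, and $L_i$ has no $d$-cell if $K\cap\Gamma_i$ is null;
\item $m(\C_0)=m(\C)\leq m_h(K)+\epsilon$, where $\C$ is the class over $\R^n$ containing $\C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{flatten}, in a large ball, gives a neighborhood $V$ of $K$ and a Lipschitz self-deformation $\Psi$ with $J_h(\Psi(V))\leq m_h(K)+\epsilon$. Let $\kappa$ be a projection of $K$ given by lemma~\ref{FF} with $D=\emptyset$.

If $K\cap\Gamma_i$ is null, its image misses a small cube inside each $d$-cube of $\Gamma_i$. We then compose $\kappa$ with the map that expands this small cube onto the large one and sends the rest radially to the boundary.

Let $P$ and $L$ be the smallest subcomplexes containing $\kappa(K)$ and $\kappa(K\cap\Gamma)$. Let $\C$ be the class of the inclusion over $\R^n$. If the grid is fine enough, $P\subset V$ and so $m(\C)\leq m_h(K)+\epsilon$.

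Theorem~\ref{labourie} gives a minimizing sequence $f_k\in\C$ and a compact limit set $E$ with $J_h(E)\leq m(\C)$. Choose $Q$ with $E\cup\Gamma\subset\mathring Q$. Let $\Pi\colon\R^n\to Q$ be a Lipschitz retraction that is constant near infinity. The maps $\Pi f_k$ belong to one class $\C_0\subset\C$ over $Q$. The measure of $\Pi f_k(P)$ outside any neighborhood of $E$ tends to $0$.

By lemma~\ref{FF}, for each $l$ the class $\C_0$ contains a map into $N_l(E)\cup S_l$. By lemma~\ref{flatten}, it then contains maps with $J_h\leq J_h(E)+\eta$ whose images are within $\eta$ of $E$ up to a null set. Hence $m(\C_0)=m(\C)$ and $E(\C_0)\subset E$.
\end{proof}

The next lemma is where genericity is used. Note that $\delta$ is chosen after $N$ and $A$.

\begin{lemma}[Refinement]\label{refine}
Let $\C$ be a confined class over $X$, and put $E=E(\C)$. Take $l$ so large that $X$ has level $l$ and contains $N=N_l(E)$. Let $A\subset\mathring N$ be a compact neighborhood of $E$. For every $\delta>0$ there is a class $\C'\subset\C$ over
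\[
X'=N\cup(S_l\cap X)
\]
such that $m(\C')\leq m(\C)+\delta$ and $E(\C')\subset\mathring A$. In particular $\C'$ is confined.
\end{lemma}

\begin{proof}
Let $f_k$ be a minimizing sequence in $\C$. Then $\H^d(f_k(P)\setminus N)\to0$. For large $k$, lemma~\ref{FF} with $D=N$ turns $f_k$ into a map with values in $X'$, and raises $J_h$ by $o(1)$. Let $\C'_k$ be the class of this map over $X'$. Then $\C'_k\subset\C$ and $m(\C'_k)\to m(\C)$. If $E$ is empty, $X'$ is null and we are done.

Let $\mu_k$ be the limit measure of $\C'_k$. By a diagonal argument, every weak limit of the $\mu_k$ is a limit measure of $\C$. There is only one, and it is carried by $E$.

Let $\varrho$ be the distance to $E$, and choose $t>0$ with $\{\varrho\leq2t\}\subset\mathring A$. Then $\mu_k(\{\varrho\geq t\})\to0$. By lemma~\ref{hair}, $\mu_k(\{\varrho\geq2t\})=0$ for large $k$.
\end{proof}

\subsection{Limits of nested classes}

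\begin{theorem}[Main result]\label{main}
Let $1\leq d<n$, let $K$ be compact with $\H^d(K)<\infty$, and let $h$ be a generic weight. Let $\epsilon>0$, and let $\omega\colon(0,\infty)\to(0,\infty)$ be nondecreasing. There is a compact set $F$ such that:
\begin{itemize}
\item[\upshape(a)] $m_h(K)\leq J_h(F)\leq m_h(K)+\epsilon$;
\item[\upshape(b)] for every $r>0$ and every deformation $\psi$ of $F$ of amplitude at most $r$,
\[
J_h(F)\leq J_h(\psi(F))+\omega(r);
\]
\item[\upshape(c)] there is a continuous family $(\phi_t)_{t\geq0}$ of deformations of $K$, starting at the inclusion, such that every neighborhood of $F$ contains $\phi_t(K)$ for all large $t$.
\end{itemize}
Suppose moreover that $d\geq3$, and that each $\Gamma_i$ is simply connected or meets $K$ in a null set. Then we can also require that
\begin{itemize}
\item[\upshape(d)] $F=\phi(K)$ for a deformation $\phi$ of $K$.
\end{itemize}
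\end{theorem}

\begin{proof}
Apply lemma~\ref{initial} with $\epsilon/2$, and put $X_0=N^0=A_0=Q$ and $r_0=1$. Suppose that we have a confined class $\C_j$ over $X_j$, with $E_j=E(\C_j)\subset\mathring A_j$ and $A_j\subset N^j\subset X_j$. Put $m_j=m(\C_j)$. We make three choices, in this order.

First, by \eqref{candidate} we can cover $E_j$ by open sets $O$ of diameter at most $2^{-j}$ with
\begin{equation}\label{cover}
\sum_Oc_d\,(\sup_Oh)\,(\operatorname{diam}O)^d\leq m_j+2^{-j},
\end{equation}
where $c_d$ is the normalizing constant of $\H^d$. We take $l\geq j$ so large that $X_j$ has level $l$, and that $N^{j+1}=N_l(E_j)$ lies in $A_j$ and in the union of the sets $O$.

Second, we choose a compact neighborhood $A_{j+1}$ of $E_j$ and a number $0<r_{j+1}\leq r_j/2$. We ask that the $r_{j+1}$-neighborhood of $A_{j+1}$ lie in the interior of $N^{j+1}$.

Third, lemma~\ref{refine} gives a class $\C_{j+1}\subset\C_j$ over $X_{j+1}=N^{j+1}\cup(S_l\cap X_j)$, with $E_{j+1}\subset\mathring A_{j+1}$ and
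\[
0\leq m_{j+1}-m_j\leq2^{-j-2}\min(\epsilon,\omega(r_{j+1})).
\]

The limit $m_\infty$ of the $m_j$ satisfies $m_h(K)\leq m_\infty\leq m_h(K)+\epsilon$ and
\begin{equation}\label{tail}
m_\infty-m_j\leq\omega(r_{j+1})\quad\text{for all }j\geq0 .
\end{equation}
Put $B=\bigcap_jN^j$. Each of the coverings \eqref{cover} covers $B$, so $J_h(B)\leq m_\infty$.

\smallskip\noindent\emph{Minimality.}
Let $\psi$ be a deformation of $B$ of amplitude at most $r$. We claim that
\begin{equation}\label{lower}
J_h(\psi(B))\geq m_j\quad\text{if $j=0$ or $r<r_j$.}
\end{equation}
If $j\geq1$ and $r<r_j$, then $\psi$ stays in $\mathring X_j$, because $B\subset A_j$. Take $V$ and $\Psi$ from lemma~\ref{flatten}. For large $k$ we have $N^k\subset V$, so the image of any $f\in\C_k$ lies in $V$ up to a null set. Since $\Psi f\in\C_j$, we get $m_j\leq J_h(\psi(B))+\eta$. For $j=0$ we argue in the same way in a large ball, and use $m_0=m(\C)$. This proves the claim.

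With $\psi$ the identity, \eqref{lower} gives $J_h(B)=m_\infty$. In general, take the smallest $j\geq0$ with $r_{j+1}\leq r$. By \eqref{tail} and \eqref{lower},
\[
J_h(B)\leq m_j+\omega(r_{j+1})\leq J_h(\psi(B))+\omega(r).
\]
Consequently every compact set $F\supset B$ with $F\setminus B$ null satisfies (a) and (b).

\smallskip\noindent\emph{Topology.}
Pick $f_j\in\C_j$. The maps $f_j$ and $f_{j+1}$ are homotopic in $(X_j,X_j\cap\Gamma)$. Joining these homotopies and composing with $\kappa$ proves (c) for $F=\bigcap_jX_j$.

Under the additional hypotheses, \eqref{sc} holds by lemma~\ref{initial}. The classes $f_{j*}[P]\in\HH(X_j)$ are compatible. The cubes of $X_j$ outside $N^j$ have dimension less than $d$, so $\HH(X_j)=\HH(N^j)$. Each $N_l(B)$ contains $N^j$ for large $j$. Thus we obtain compatible classes $\gamma_l\in\HH(N_l(B))$ with image $f_{0*}[P]$.

Each $E_j$ lies in the union of those $\Gamma_i$, $i\geq0$, for which $P$ has a $d$-cell of type $i$. Since $B\subset N_j(E_j)$ for all $j$, so does $B$. Let $\phi$ be given by theorem~\ref{realization}. Then $\phi\kappa$ is a deformation of $K$. Its image $F$ contains $B$, and $F\setminus B$ is null. So $F$ satisfies (a), (b) and (d), and therefore also (c).
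\end{proof}

For a weight that is not generic, we only lose a factor $1+\epsilon r$.

\begin{corollary}[Arbitrary weights]\label{everyweight}
Theorem~\ref{main} holds for every weight $h$ if {\upshape(b)} is replaced by the following: for every deformation $\psi$ of $F$ in a ball $U$ of radius $r$,
\begin{equation}\label{almost}
J_h(F\cap U)\leq(1+\epsilon r)J_h(\psi(F)\cap U)+\omega(r).
\end{equation}
\end{corollary}

\begin{proof}
By lemma~\ref{generic}, choose $g$ small in $C^1$ such that $h'=(1+g)h$ is generic. Apply the theorem to $h'$, $\epsilon/4$ and $\omega(r/2)/2$. Since $\psi$ has amplitude at most $2r$ and changes nothing outside $U$,
\[
J_{h'}(F\cap U)\leq J_{h'}(\psi(F)\cap U)+\omega(r)/2 .
\]
If $g$ is small enough, $\sup_U(1+g)\leq(1+\epsilon r)\inf_U(1+g)$, and \eqref{almost} follows. So does the upper bound in (a). The lower bound follows from (c) and lemma~\ref{flatten}.
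\end{proof}

With $\omega(r)=\epsilon r^{d+1}$, inequality \eqref{almost} makes $F$ a sliding almost-minimal set in the sense of \cite{Da}. Its gauge function is controlled by $\epsilon r$ and the modulus of continuity of $h$.

These results apply to any nonempty family $\mathfrak F$ of compact sets that is stable under deformations and contains a set of finite measure: take $K\in\mathfrak F$ nearly optimal. If $d\geq3$ and each $\Gamma_i$ is simply connected or has dimension less than $d$, then $\mathfrak F$ has a minimizing sequence of almost-minimal sets.

If $h$ is also smooth and generic, take $\omega(r)=e^{-1/r}$. By (b), the first variation of $J_h(F)$ vanishes along every smooth flow tangent to $\Gamma$, and the second variation is nonnegative. So either $\mathfrak F$ contains a minimizer, or it contains infinitely many stable stationary sets whose energies decrease to the infimum.

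\subsection{An example without minimizer}

We finally show that (a) and (d) cannot hold together with $\epsilon=0$ for all weights.

\begin{theorem}[The infimum need not be attained]\label{example}
Let $3\leq d\leq n-2$. There are a compact smooth hypersurface $\Gamma\subset\R^n$ and a union $K$ of three disjoint smooth annuli $S^{d-1}\times[0,1]$, with $K\cap\Gamma=\partial K$, such that no deformation of $K$ minimizes $\H^d$.
\end{theorem}

Two of the annuli form a film with a triple junction. The third can lie on this film at no cost only if an infinite linear system has an integer solution.

\begin{proof}
\emph{Step 1: the film.}
Write the points of $\R^n$ as $(r\theta,y)$, with $\theta\in S^{d-1}$ and $y\in\R^{n-d}$. Let $H$ be the half-space of the pairs $(r,y)$, with length element $r^{d-1}ds$. For $A\subset H$, let $\widehat A\subset\R^n$ be the corresponding set of revolution.

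In the plane of $(r,y_1)$, draw three geodesics of small length $\ell$ from $o=(1,0)$, at angles of $120$ degrees. Call their ends $p_1,p_2,p_3$. Let $D_i$ be the closed geodesic ball of center $p_i$ and radius $\ell/10$. Let $Y$ be the tripod that runs along these geodesics from $o$ to the three balls. Its length is $2.7\ell$. We use the following fact.

\begin{quote}
$(*)$ Let $A\subset H$ be compact. Suppose that for $i=1,2$ it contains a continuum joining $D_i$ to $D_3\cup\{r=0\}$. Then its length is at least $2.7\ell$, with equality only if $A\supset Y$.
\end{quote}

Indeed, reaching $\{r=0\}$ costs much more than $\ell$. So we may assume that $A$ contains arcs from $D_1$ and $D_2$ to $D_3$. If they are disjoint, their total length exceeds $3\ell$, since $2(\sqrt3-0.2)>3$. Otherwise they contain a tripod with some center $z$, of length at least $\sum_i\dist(z,p_i)-0.3\ell$. For small $\ell$ this function is convex within distance $10\ell$ of $o$, and has a nondegenerate critical point at $o$. So $o$ is its only minimum, and $(*)$ follows.

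The set $\widehat Y$ consists of three \emph{pages} that meet along the \emph{spine} $\widehat{\{o\}}$. Each page ends on a \emph{rim} in $\partial\widehat D_i$. We orient the pages so that they induce the same orientation on the spine.

Let $D_4\subset\{y_2\geq0\}$ be a small smooth convex body in $H$, disjoint from the other $D_i$, whose boundary contains a neighborhood of $o$ in $\{y_2=0\}$. Let $Y'\subset Y\cap\partial D_4$ be a small closed tripod around $o$.

\smallskip\noindent\emph{Step 2: the linear system.}
Let $G\subset\mathbb Q^2$ be the group generated by $u=(2,0)$ and the elements $x_j=(-1,3^{-j})$, $j\geq0$. Since $x_j=u+3x_{j+1}$, each finite subset of $G$ lies in some $\Z u\oplus\Z x_j$. This subgroup has a homomorphism $\lambda$ to $\Z$ with $\lambda(u)=1$.

There is no such homomorphism on $G$. Indeed $u+2x_0=3^j(u+2x_j)$ for all $j$, so $\lambda(u+2x_0)=0$ and $\lambda(u)$ is even.

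We build a relatively open set $O\subset\widehat Y$ with the following properties:
\begin{itemize}
\item $O$ meets the spine in disjoint open discs $\Delta_{\xi,\zeta}$, indexed by $(\xi,\zeta)\in G^2$;
\item the components of $O$ minus the spine, called \emph{faces}, are $a_\xi$, $b_\xi$ and $c_\xi$ for $\xi\in G$, and lie in the first, second and third page respectively;
\item the faces adjacent to $\Delta_{\xi,\zeta}$ are $a_\xi$, $b_\zeta$ and $c_{\xi+\zeta}$;
\item $W=\widehat Y\setminus O$ lies in the relative interior of $\widehat{Y'}$, and the rims belong to $a_u$, $b_0$ and $c_0$.
\end{itemize}
Start with the outer parts of the three pages, and enumerate $G^2$. At each step, add a small ball of $\widehat Y$ centered on the spine, away from what has been built. Join each of its three half-balls by a thin tube to the face where it belongs, if that face has already been started. Since $d\geq3$, finitely many half-balls and thin tubes leave the rest of each page connected, so the process can go on.

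\smallskip\noindent\emph{Step 3: the boundary and the initial set.}
Let $w\geq0$ be a smooth function supported near $\widehat D_4$, small in $C^1$, whose zero set in $\widehat D_4$ is $W$. Let $e$ be the unit vector in the direction $y_2$, and let $\Theta$ be the diffeomorphism $z\mapsto z+w(z)e$. Put $\Gamma_i=\Theta(\partial\widehat D_i)$ for $1\leq i\leq4$. Then $\widehat Y\cap\Gamma$ is the union of $W$ and the rims.

Take three disjoint smooth arcs in $\{r>0\}$ that meet the $D_i$ only at their ends, and join $D_1$ to $D_3$, $D_2$ to $D_3$, and $D_1$ to $D_4$. Let $K_1,K_2,K_3$ be the images by $\Theta$ of their sets of revolution, and let $K$ be their union. Since $\R^n$ is convex, a map on $K$ is a deformation as soon as its restriction to $\partial K$ is homotopic in $\Gamma$ to the inclusion.

\smallskip\noindent\emph{Step 4: the infimum is at most $\H^d(\widehat Y)$.}
We map $K_1$ and $K_2$ into $\widehat Y$. Triangulate $\widehat Y$ with simplices of size about $2^{-k}$ and bounded shape, so that the spine and $\widehat{Y'}$ are subcomplexes. Call a $d$-simplex \emph{good} if it misses $W$. Let $\Sigma$ be the union of the $(d-1)$-simplices shared by a good simplex and one that is not good. For large $k$,
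\[
\Sigma\subset\widehat{Y'},\qquad\H^{d-1}(\Sigma)\leq C2^k,\qquad w\leq C4^{-k}\ \text{ on }\Sigma .
\]
The last bound holds because $w\geq0$ is smooth and vanishes on $W$.

By compactness, the good simplices meet finitely many faces. Take $\lambda$ as in step~2, defined on their labels. Give the good simplices in $a_\xi$, $b_\xi$ and $c_\xi$ the multiplicities $\lambda(\xi)$, $\lambda(\xi)$ and $-\lambda(\xi)$. The boundary of this chain is the first rim minus a cycle carried by $\Sigma$.

The $(d-1)$-skeleton of $\widehat{Y'}$ is $(d-2)$-connected. So this cycle is represented by a map $s$ from $S^{d-1}$ to that skeleton. It is homologous in $\widehat Y$ to the rim, hence homotopic in $\widehat{Y'}$ to the spine.

Let $M$ be the union of $\widehat Y\times\{0\}$, $\Sigma\times[0,1]$ and the $(d-1)$-skeleton of $\widehat Y\times[0,1]$. The first rim at height $0$ and the sphere $s$ at height $1$ are homologous in $M$. Since $M$ is $(d-2)$-connected, they are homotopic in $M$. Composing the homotopy with $(z,t)\mapsto z+tw(z)e$ gives a deformation of $K_3$. Outside $\widehat Y$, its image has measure at most $\int_\Sigma w\,d\H^{d-1}\leq C2^{-k}$.

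\smallskip\noindent\emph{Step 5: a minimizer would be $\widehat Y$ plus a null set.}
Suppose that $F=\phi(K)$ is a minimizer. It is rectifiable by theorem~\ref{labourie}. For $\theta\in S^{d-1}$, let $F_\theta\subset H$ be its slice in the closed half-space of direction $\theta$.

We check that $F_\theta$ satisfies the hypothesis of $(*)$. Suppose that this fails for some $i\in\{1,2\}$, and let $Z\subset K_i$ be the preimage of the half-space. No component of $Z$ joins the end $K_i\cap\Gamma_i$ to the other end or to $\phi^{-1}(\{r=0\})$. So there is a compact smooth domain in $K_i$, on which $r\circ\phi>0$, bounded by the first end and a hypersurface disjoint from $Z$. The angular coordinate of $\phi$ has degree $1$ on the first end, and omits the value $\theta$ on the hypersurface. This is impossible.

The coarea formula and $(*)$ now give
\[
\H^d(F)\geq\int_{S^{d-1}}\operatorname{length}(F_\theta)\,d\theta\geq\H^d(\widehat Y).
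\]
By step~4 there is equality. So $F_\theta\supset Y$ for almost every $\theta$. Since $F$ is closed, $F\supset\widehat Y$, and $F\setminus\widehat Y$ is null.

\smallskip\noindent\emph{Step 6: the contradiction.}
A null set has covering dimension at most $d-1$ \cite[Chapter~VII]{HW}. So restriction is an isomorphism in integral \v Cech cohomology:
\[
\check H^d(F,F\cap\Gamma)=H^d_c(F\setminus\Gamma)\longrightarrow H^d_c(\widehat Y\setminus\Gamma).
\]
Hence $\phi|_{K_3}$ induces a homomorphism
\[
\chi\colon H^d_c(\widehat Y\setminus\Gamma)\longrightarrow H^d(K_3,\partial K_3)=\Z .
\]
Each oriented face, without its rim, defines a class in the first group. The disc $\Delta_{\xi,\zeta}$ gives the relation $[a_\xi]+[b_\zeta]+[c_{\xi+\zeta}]=0$.

For $i\leq3$, consider the class in $H^{d-1}(\Gamma)$ that is the pullback of the generator of $H^{d-1}(S^{d-1})$ on $\Gamma_i$, and is zero on the other components. Its coboundary is, up to sign, the class of the face containing the $i$-th rim. Since $K_3$ joins $\Gamma_1$ to $\Gamma_4$, naturality gives
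\[
\chi[a_u]=\pm1,\qquad\chi[b_0]=\chi[c_0]=0 .
\]
The relations then give $\chi[a_0]=0$ and $\chi[a_\xi]=\chi[b_\xi]=-\chi[c_\xi]$. So $\xi\mapsto\chi[a_\xi]$ is a homomorphism from $G$ to $\Z$ that takes the value $\pm1$ at $u$. This contradicts step~2.
\end{proof}

\end{document}
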